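\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\f}{\mathbb F}
\newcommand{\PP}{\mathbb P^1(\f_q)}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Counting Permutation Polynomials by Degree]{Counting Permutation Polynomials $X^rh(X^{q-1})$ and Permutation Rational Functions by Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{finite field, Gowers norm, permutation polynomial, permutation rational function}

\subjclass[2020]{11T06, 11T23, 11B30}

\begin{abstract}
A great deal of work has gone into finding polynomials $h$ for which $X^rh(X^{q-1})$ permutes $\f_{q^2}$. We determine how many such $h$ there are of degree less than $n$, with an exponentially small relative error, for every $r$ prime to $q-1$ and every $n\ge 20(q+1)/\log\log q$. The formula holds in all characteristics and extends to all extensions of $\f_q$; it is false for $n$ much smaller than $q/\log q$. We also prove that for $n\ge 50q/\log\log q$, a rational function of degree $n$ is asymptotically as likely to permute $\PP$ as a random map. Both results rest on a theorem of independent interest: a bounded function of mean zero on an $\f_q$-vector space which is invariant under scalars has polynomially small Gowers norms of every order.
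\end{abstract}

\maketitle

\section{Introduction}

By a {\em permutation polynomial} (PP) of the finite field $\f_Q$ we mean a polynomial over $\f_Q$ whose evaluation map is bijective. Write $Q-1=\ell s$, and let $\mu_\ell$ be the group of $\ell$th roots of unity in $\f_Q$. For $r\ge1$ and $h\in\f_Q[X]$, a standard criterion \cite{PL,Wang,Zieve} reads
\begin{equation}\label{1.1}
X^rh(X^s)\text{ is a PP of }\f_Q\ \Leftrightarrow\ \gcd(r,s)=1\text{ and }X^rh(X)^s\text{ permutes }\mu_\ell.
\end{equation}
The case $Q=q^2$, $s=q-1$, $\ell=q+1$ has received the most attention. The known results are of two kinds. There are classifications for special shapes of $h$, such as \cite{DZ-quad,Fan-bin,TF}, and there are constructions. Hou and Pallozzi Lavorante \cite{HP} unified many of the latter by describing all $h$ for which $X^rh(X)^{q-1}$ permutes $\mu_{q+1}$ and is a monomial on each coset of a subgroup, and they took up the problem of counting these PPs.

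This leaves the basic question of how many PPs $X^rh(X^s)$ there are altogether when the degree of $h$ is bounded. If $h$ runs through all polynomials of degree less than $\ell$, it runs through all functions on $\mu_\ell$, and \eqref{1.1} gives $\ell!\,s^\ell$. With a smaller bound, the question is the analogue for this class of the problem of Lidl and Mullen \cite{LM} on the number of PPs of a given degree. It is difficult because permutations are exponentially rare, so that all error terms must be exponentially small in $\ell$. Our main result answers it even when all but a vanishing proportion of the coefficients of $h$ are prescribed.

Throughout the paper, $q_0$ is a sufficiently large absolute constant. It is effective.

\begin{thm}\label{T1.1}
Let $q\ge q_0$, let $\f_Q$ be an extension of $\f_q$, and let $Q-1=\ell s$ with $q-1\mid s$. Let $r\ge1$ be prime to $s$, let $h_0\in\f_Q[X]$, and assume that
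\[
\max\Bigl\{2,\ \frac{20\,\ell}{\log\log q}\Bigr\}\le n\le\ell .
\]
Then the number of $h\in\f_Q[X]$ such that $\deg(h-h_0)<n$ and $X^rh(X^s)$ is a PP of $\f_Q$ equals
\[
\frac{\ell!\,s^\ell}{Q^{\ell-n}}\,(1+\vartheta),\qquad |\vartheta|\le\exp\bigl(-\ell\sqrt{\log q}\,\bigr).
\]
\end{thm}

When $Q=q^2$, the map $x\mapsto x^rh(x)^{q-1}$ on $\mu_{q+1}$ is conjugate to a rational function on $\PP$, provided that $h$ has no root in $\mu_{q+1}$. It is therefore natural to count permutation rational functions as well. Recall that $\f_q(X)$ contains $q^{2n+1}-q^{2n-1}$ functions of degree $n\ge1$.

\begin{thm}\label{T1.2}
Let $q\ge q_0$ and $n\ge 50q/\log\log q$. The number of $g\in\f_q(X)$ of degree $n$ that permute $\PP$ equals
\[
(q^{2n+1}-q^{2n-1})\,\frac{(q+1)!}{(q+1)^{q+1}}\,(1+\vartheta),\qquad |\vartheta|\le\exp\bigl(-q\sqrt{\log q}\,\bigr).
\]
\end{thm}

For $Q=q^2$ and $s=q-1$, the range of $n$ in Theorem~\ref{T1.1} is best possible up to a factor $O(\log q/\log\log q)$, and so is the range in Theorem~\ref{T1.2}. We do not close this gap; see Question~\ref{Q3.3}.

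The closest earlier result that we know is due to Konyagin and Pappalardi \cite{KP1,KP2}. They proved that the number of PPs of $\f_q$ of degree less than $q-d-1$ is asymptotic to $q!/q^d$ for $d\le 0.03983\,q$; thus about $4\%$ of the coefficients are prescribed. The Weil bound yields counts of permutation binomials when $\ell$ is smaller than about $\log Q/\log\log Q$ \cite{CW,MZ}. For enumeration by index rather than by degree, see \cite{Fan-index}. Permutation rational functions have been studied mainly for $n=O(q^{1/4})$, where the theory of exceptional covers applies \cite{GTZ}; those of degree at most $4$ are classified in \cite{DZ-low}.

In Section 2 we bound the Gowers norms of functions invariant under scalars and deduce an equidistribution theorem. Section 3 contains the proof of Theorem~\ref{T1.1} and a comparison with the construction of \cite{HP}. Theorem~\ref{T1.2} is proved in Section 4, and two further applications appear in Section 5.

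\medskip
\noindent{\bf Remark.}
Several of our tools are borrowed. The norms and the repeated use of the Cauchy--Schwarz inequality come from \cite{Gowers,GT-lin}. Dual functions were introduced in \cite{GT-AP}, and the stability of such functions under products is exploited in \cite{GT-AP,Zhao}. Passing to a dual function in order to lower the order of a norm is an idea of Peluse \cite{Peluse}. Lemma~\ref{L2.3} is an elementary case of the estimates in \cite{FKM}. Averages of product functions over Reed--Solomon codes also occur in leakage-resilient secret sharing \cite{BDIR}, where Nguyen \cite{Nguyen} has applied Gowers norms. The main new ingredient here is Lemma~\ref{L2.4}.

\section{Homogeneous Functions}

The symbol $\E$ denotes the average over a finite set, and $\Var f=\E|f-\E f|^2$. Let $G$ be a finite abelian group and $f:G\to\mathbb C$. For $t\in G^j$, put
\[
\Delta_tf(x)=\prod_{\omega\in\{0,1\}^j}\mathcal C^{|\omega|}f(x+\omega\cdot t),
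\]
where $\mathcal C$ is complex conjugation and $|\omega|=\sum_i\omega_i$; for $j=0$ this is $f(x)$. The {\em Gowers norm} of order $j\ge1$ is defined by $\|f\|_{U^j}^{2^j}=\E_{t\in G^j}\E_{x\in G}\,\Delta_tf(x)$. It is invariant under translation, and the norm of $f_1(x_1)f_2(x_2)$ on $G_1\times G_2$ is the product of the norms of $f_1$ and $f_2$. With Fourier coefficients normalized as averages, we have
\begin{equation}\label{2.1}
\|f\|_{U^j}^{2^j}=\E_{t\in G^{j-1}}\bigl|\widehat{\Delta_tf}(0)\bigr|^2,\qquad
\|f\|_{U^{j+1}}^{2^{j+1}}=\E_{t\in G^{j-1}}\sum_a\bigl|\widehat{\Delta_tf}(a)\bigr|^4 .
\end{equation}

Let $k\ge2$. A {\em cylinder product} on $G^k$ is a function $\beta=\beta_1\cdots\beta_k$, where $|\beta_i|\le1$ and $\beta_i(y_1,\dots,y_k)$ does not depend on $y_i$. Applying the Cauchy--Schwarz inequality once in each variable gives the standard bound
\begin{equation}\label{2.2}
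\bigl|\E_{y\in G^k}\,f(y_1+\cdots+y_k)\,\beta(y)\bigr|\le\|f\|_{U^k}
\end{equation}
for every $f$ and every cylinder product $\beta$; see \cite[Appendix B]{GT-lin}.

\begin{defn}\label{D2.1}
A function $D:G\to\mathbb C$ is {\em $k$-split} if $y\mapsto D(y_1+\cdots+y_k)$ is a convex combination of cylinder products on $G^k$. A function $Z$ on a finite $\f_q$-vector space $V$ is {\em homogeneous} if $Z(\lambda v)=Z(v)$ for all $\lambda\in\f_q^*$ and $v\in V$.
\end{defn}

\begin{lem}\label{L2.2}\
\begin{itemize}
\item[(i)] A $k$-split function has modulus at most $1$. The class of $k$-split functions contains the constants of modulus at most $1$, and it is closed under products, convex combinations, complex conjugation and pullback by affine maps $G'\to G$.
\item[(ii)] If $D$ is $k$-split, then $|\E fD|\le\|f\|_{U^k}$ for every $f$.
\item[(iii)] If $|Z|\le1$, then the dual function
\[
D_Z(x)=\E_{t\in G^k}\prod_{\omega\in\{0,1\}^k\setminus\{0\}}\mathcal C^{|\omega|}Z(x+\omega\cdot t)
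\]
is $k$-split, and $\E ZD_Z=\|Z\|_{U^k}^{2^k}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Products and conjugates of cylinder products are cylinder products. For the pullback by $x\mapsto L(x)+c$, where $L$ is a homomorphism, substitute $(L(y_1)+c,L(y_2),\dots,L(y_k))$ for $y$. The other assertions are clear.

(ii) Write $x=y_1+\cdots+y_k$ and apply \eqref{2.2}.

(iii) Put $x=y_1+\cdots+y_k$ and $t_i=y_i'-y_i$, so that the average is taken over $y'\in G^k$. Then
\[
x+\omega\cdot t=\sum_{\omega_i=0}y_i+\sum_{\omega_i=1}y_i'.
\]
For $\omega\ne0$ this omits at least one $y_i$. Hence, for each fixed $y'$, the product is a cylinder product in $y$. The last assertion is the definition of the norm.
\end{proof}

Fix a nontrivial additive character $\psi$ of $\f_q$. For $a\in\f_q^*$, let $\kappa_a(y)=\psi(-a/y)$ for $y\in\f_q^*$, and let $\kappa_a(0)=0$.

\begin{lem}\label{L2.3}
We have $\|\kappa_a\|_{U^k}\le 3q^{-1/2^{k+1}}$.
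\end{lem}

\begin{proof}
We use the following case of the Weil bound \cite{Bombieri,MM}. If $R\in\f_q(X)$ has exactly $m\ge1$ poles over $\overline\f_q$, all simple, then the sum of $\psi(R(y))$ over the points $y\in\PP$ that are not poles has modulus at most $(2m-2)\sqrt q$.

If the $2^k$ elements $\omega\cdot t$ are distinct, this applies to
\[
R(X)=-a\sum_\omega\frac{(-1)^{|\omega|}}{X+\omega\cdot t}
\]
and gives $|\E_y\Delta_t\kappa_a(y)|\le 2^{k+1}q^{-1/2}$. Otherwise $t$ is orthogonal to a nonzero vector with entries in $\{0,\pm1\}$, and the proportion of such $t$ is at most $3^k/q$. Thus
\[
\|\kappa_a\|_{U^k}^{2^k}\le 2^{k+1}q^{-1/2}+3^kq^{-1}\le 5^kq^{-1/2}.
\]
Finally, $5^{k/2^k}\le\sqrt5<3$.
\end{proof}

The next lemma is the heart of the paper. A homogeneous function on a plane is essentially a function on $\PP$. If it is $k$-split, then it is $k$-split in every affine chart of $\PP$, and the additive structures of different charts are incompatible.

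\begin{lem}\label{L2.4}
If $D:V\to\mathbb C$ is homogeneous and $k$-split, then $\Var D\le16q^{-1/4^k}$.
\end{lem}

\begin{proof}
Fix $u,v\in V$, and let $c=\E_{x\in\f_q}D(xu+v)$. The function
\[
F(x,y)=\tfrac12\bigl(D(xu+yv)-c\bigr)
\]
on $\f_q^2$ is homogeneous, and it is $k$-split by Lemma~\ref{L2.2} (i). Let $f(x)=F(x,1)$. Then $f$ is $k$-split on $\f_q$ and $\E f=0$.

We claim that for all $j\ge0$, $t\in\f_q^j$ and $a\in\f_q^*$,
\begin{equation}\label{2.3}
\bigl|\widehat{\Delta_tf}(a)\bigr|\le\eta:=4q^{-1/2^{k+1}}.
\end{equation}
For $y\ne0$ and $\tau\in\f_q$, homogeneity gives $f(1/y+\tau)=F(1+\tau y,y)$. Hence $\Delta_tf(1/y)=\Psi(y)$ for $y\ne0$, where
\[
\Psi(y)=\prod_{\omega\in\{0,1\}^j}\mathcal C^{|\omega|}F\bigl(1+(\omega\cdot t)y,\,y\bigr).
\]
Each factor is a pullback of $F$ or $\overline F$ by an affine map, so $\Psi$ is $k$-split. Substituting $x=1/y$ for $x\ne0$, we obtain
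\[
\widehat{\Delta_tf}(a)=\E_x\,\Delta_tf(x)\psi(-ax)=\frac{\Delta_tf(0)}q+\E_y\,\Psi(y)\kappa_a(y).
\]
Now \eqref{2.3} follows from Lemma~\ref{L2.2} (ii) and Lemma~\ref{L2.3}.

Since $|\Delta_tf|\le1$, Parseval's identity and \eqref{2.3} give
\[
\sum_a\bigl|\widehat{\Delta_tf}(a)\bigr|^4\le\bigl|\widehat{\Delta_tf}(0)\bigr|^2+\eta^2 .
\]
By \eqref{2.1}, it follows that $\|f\|_{U^{j+1}}^{2^{j+1}}\le\|f\|_{U^j}^{2^j}+\eta^2$ for all $j\ge1$. As $\|f\|_{U^1}=0$, we get
\[
\|f\|_{U^k}^{2^k}\le16(k-1)q^{-1/2^k}\le 2^{2^k}q^{-1/2^k}.
\]
But $\overline f$ is itself $k$-split, so Lemma~\ref{L2.2} (ii) yields $\E|f|^2\le\|f\|_{U^k}\le2q^{-1/4^k}$. Therefore
\begin{equation}\label{2.4}
\E_{x,x'\in\f_q}|D(xu+v)-D(x'u+v)|^2=8\,\E|f|^2\le16q^{-1/4^k}.
\end{equation}

Average \eqref{2.4} over $u,v\in V$. For $x\ne x'$, the pair $(xu+v,x'u+v)$ is uniformly distributed on $V^2$. The left side thus becomes $2(1-1/q)\Var D$, which is at least $\Var D$.
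\end{proof}

\begin{thm}\label{T2.5}
Let $V$ be a finite $\f_q$-vector space, and let $Z:V\to\mathbb C$ be homogeneous with $|Z|\le1$ and $\E Z=0$. Then for every $k\ge2$,
\[
\|Z\|_{U^k}\le2q^{-1/(2\cdot8^k)}.
\]
\end{thm}

\begin{proof}
The dual function $D=D_Z$ is $k$-split. Replacing $t$ with $\lambda t$ in its definition shows that it is homogeneous. Hence
\[
\|Z\|_{U^k}^{2^k}=\E\,Z\,(D-\E D)\le(\Var D)^{1/2}\le4q^{-1/(2\cdot4^k)}.\qedhere
\]
\end{proof}

Let $\Omega$ be a set with $\ell$ elements. We call $C\subset V^\Omega$ {\em $n$-uniform} if it is a coset of a subgroup $C_0$ such that the restriction map $C_0\to V^I$ is onto for every $I\subset\Omega$ with $|I|\le n$. Any $n$ coordinates of a random $c\in C$ are then independent and uniformly distributed. We now show that, as far as products of homogeneous functions can tell, all $\ell$ coordinates are.

\begin{thm}\label{T2.6}
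Let $C\subset V^\Omega$ be $n$-uniform, where $n\ge2$. For $x\in\Omega$, let $Z_x:V\to\mathbb C$ be homogeneous with $|Z_x|\le1$, and put
\[
\mathcal E=\Bigl|\E_{c\in C}\prod_{x\in\Omega}Z_x(c_x)-\prod_{x\in\Omega}\E Z_x\Bigr|.
\]
\begin{itemize}
\item[(i)] We have $\mathcal E\le5^\ell q^{-b/(2\cdot8^k)}$, where $b=\lfloor n/2\rfloor$ and $k=\lceil\ell/b\rceil$.
\item[(ii)] If $q\ge q_0$ and $n\ge20\ell/\log\log q$, then $\mathcal E\le\exp(-\ell(\log q)^{2/3})$.
\end{itemize}
\end{thm}

\begin{proof}
If $n\ge\ell$, then $\mathcal E=0$. Assume that $n<\ell$, so that $b\le\ell/2$ and $k\ge2$.

(i) Write $Z_x=\E Z_x+2W_x$. Then $W_x$ is homogeneous, $|W_x|\le1$ and $\E W_x=0$. Expanding the product gives
\[
\mathcal E\le\sum_{\emptyset\ne S\subset\Omega}2^{|S|}|\Lambda_S|,\qquad \Lambda_S=\E_{c\in C}\prod_{x\in S}W_x(c_x).
\]
If $|S|\le n$, then $\Lambda_S=0$. If $|S|>n$, partition $S$ as
\[
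S=I_0\sqcup I_1\sqcup\cdots\sqcup I_k,\qquad |I_0|=b,\quad 0\le|I_j|\le b.
\]
Let $G=V^{I_0}$, and define $W:G\to\mathbb C$ by $W(y)=\prod_{x\in I_0}W_x(y_x)$.

For $1\le j\le k$ and $y\in G$, choose $L_j(y)\in C_0$ which equals $y$ on $I_0$ and vanishes on $I_j$. This is possible because $|I_0|+|I_j|\le n$. In the definition of $\Lambda_S$ we may replace $c$ with $c+L_1(y_1)+\cdots+L_k(y_k)$ and average over $y_1,\dots,y_k\in G$. After this replacement, the product of the factors with $x\in I_j$ does not depend on $y_j$. Hence
\[
\Lambda_S=\E_{c\in C}\,\E_{y\in G^k}\,W(c|_{I_0}+y_1+\cdots+y_k)\,\beta_c(y),
\]
where each $\beta_c$ is a cylinder product. By \eqref{2.2} and Theorem~\ref{T2.5},
\[
|\Lambda_S|\le\|W\|_{U^k}=\prod_{x\in I_0}\|W_x\|_{U^k}\le2^bq^{-b/(2\cdot8^k)}.
\]
Since $\sum_S2^{|S|}\le3^\ell$ and $3^\ell2^b\le5^\ell$, (i) follows.

(ii) Put $L=\log\log q$. We have $b\ge n/3\ge20\ell/(3L)$. Hence $k\le3L/20+1$, and $8^k\le8(\log q)^{0.32}$. Therefore
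\[
\frac{b\log q}{2\cdot8^k}\ge\frac{\ell(\log q)^{0.68}}{3L}\ge\ell\bigl((\log q)^{2/3}+\log5\bigr)
\]
for $q\ge q_0$.
\end{proof}

\section{Permutation Polynomials}

To detect permutations by product functions, we use the orthogonality of characters. If $\Gamma$ is a finite abelian group and $a,\gamma_x\in\Gamma$, then
\begin{equation}\label{3.1}
\E_{\chi\in\widehat\Gamma}\ \overline{\chi(a)}\prod_{x\in\Omega}\chi(\gamma_x)=
\begin{cases}1&\text{if }\sum_x\gamma_x=a,\\ 0&\text{otherwise}.\end{cases}
\end{equation}
For a finite set $Y$, let $\mathbf e_y$, $y\in Y$, be the standard basis of $(\mathbb Z/2\mathbb Z)^Y$, and let $\mathbf 1=\sum_y\mathbf e_y$. A sum of $|Y|$ terms, each of which is $0$ or a basis vector, equals $\mathbf 1$ if and only if every basis vector occurs exactly once.

\begin{proof}[Proof of Theorem~\ref{T1.1}]
Take $V=\f_Q$, $\Omega=\mu_\ell$ and
\[
C=\{(h(x))_{x\in\mu_\ell}:\deg(h-h_0)<n\}.
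\]
By Lagrange interpolation, $C$ is $n$-uniform, and its $Q^n$ elements correspond bijectively to the polynomials $h$.

Let $\Gamma=(\mathbb Z/2\mathbb Z)^{\mu_\ell}$. Define $\theta_x:V\to\Gamma$ by $\theta_x(0)=0$ and $\theta_x(v)=\mathbf e_{x^rv^s}$ for $v\ne0$. Since $q-1\mid s$, each $\theta_x$ is homogeneous. By \eqref{1.1}, $X^rh(X^s)$ is a PP if and only if $c=(h(x))_x$ satisfies
\begin{equation}\label{3.2}
\sum_{x\in\mu_\ell}\theta_x(c_x)=\mathbf 1.
\end{equation}
The proportion of all $c\in V^\Omega$ that satisfy \eqref{3.2} is
\begin{equation}\label{3.3}
\rho=\frac{\ell!\,s^\ell}{Q^\ell}=\frac{\ell!}{\ell^\ell}\Bigl(1-\frac1Q\Bigr)^\ell\ge e^{-\ell-1}.
\end{equation}
Apply Theorem~\ref{T2.6} (ii) to $Z_x=\chi\circ\theta_x$ for each $\chi\in\widehat\Gamma$, and average as in \eqref{3.1}. It follows that the proportion of $c\in C$ satisfying \eqref{3.2} differs from $\rho$ by at most $\exp(-\ell(\log q)^{2/3})$. By \eqref{3.3}, this is at most $\rho\exp(-\ell\sqrt{\log q}\,)$ for $q\ge q_0$. Multiplying by $Q^n$ completes the proof.
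\end{proof}

\begin{cor}\label{C3.1}
Let $q\ge q_0$, and let $\f_Q$ be a proper extension of $\f_q$. Every integer $N$ with
\[
\frac{21\,Q}{\log\log q}\le N<Q-1,\qquad\gcd(N,q-1)=1,
\]
is the degree of a PP of $\f_Q$ of the form $X^rh(X^{q-1})$.
\end{cor}

\begin{proof}
Take $s=q-1$, so that $\ell\ge q+1$, and write $N=r+ns$ with $1\le r\le s$. Then $21\ell/\log\log q-1\le n<\ell$, and Theorem~\ref{T1.1} applies with $h_0=X^n$.
\end{proof}

For $d\mid q+1$, \cite[Algorithm 2.4]{HP} produces the PPs $X^rh(X^{q-1})$ of $\f_{q^2}$ such that $X^rh(X)^{q-1}$ is a monomial function on each of the $d$ cosets of $\mu_{(q+1)/d}$ in $\mu_{q+1}$. For $d=q+1$ this is no restriction. In our range of degrees, almost no PP arises in this way unless $d$ is very large.

\begin{cor}\label{C3.2}
Let $q\ge q_0$, $\gcd(r,q-1)=1$ and $20(q+1)/\log\log q\le n\le q+1$. Among the PPs $X^rh(X^{q-1})$ of $\f_{q^2}$ with $\deg h<n$, the proportion produced by the above algorithm with some $d\le n/4$ is at most $q^{-n/3}$.
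\end{cor}

\begin{proof}
For each $d$, at most $(q+1)^{2d}$ permutations of $\mu_{q+1}$ are monomial on the $d$ cosets. Prescribing $x^rh(x)^{q-1}$ confines $h(x)$ to a one-dimensional $\f_q$-subspace of $\f_{q^2}$, and $h$ is determined by $n$ of its values. Hence each permutation comes from at most $q^n$ polynomials $h$, and the algorithm yields at most $n(q+1)^{n/2}q^n$ of the PPs in question. By Theorem~\ref{T1.1} and \eqref{3.3}, their total number is at least $\frac12q^{2n}e^{-q-2}$. The claim follows since $(n\log q)/q\to\infty$ as $q\to\infty$.
\end{proof}

Some lower bound on $n$ is necessary in Theorem~\ref{T1.1}. If $\varepsilon>0$ is fixed and $n\le(1-\varepsilon)\ell/\log Q$, then the main term $Q^n\rho$ is positive and tends to $0$ as $\ell\to\infty$, so it cannot be asymptotic to an integer. For the same reason, Theorem~\ref{T1.2} fails for $n\le(\frac12-\varepsilon)q/\log q$.

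\begin{ques}\label{Q3.3}
Let $Q=q^2$ and $s=q-1$. Is there a constant $K$ such that the formula in Theorem~\ref{T1.1} holds, with $\vartheta=o(1)$, whenever $Kq/\log q\le n\le q+1$?
\end{ques}

\section{Permutation Rational Functions}

Let $\mathcal R_n$ be the set of morphisms $\mathbb P^1\to\mathbb P^1$ of degree $n$ over $\f_q$. For $n\ge1$, these are the rational functions of degree $n$.

\begin{thm}\label{T4.1}
Let $q\ge q_0$ and $n\ge50q/\log\log q$. Let $\Gamma$ be a finite abelian group, let $a\in\Gamma$, and let $\theta_x:\PP\to\Gamma$, $x\in\PP$, be arbitrary maps. Consider the condition
\[
\sum_{x\in\PP}\theta_x(g(x))=a.
\]
The proportion of $g\in\mathcal R_n$ satisfying it and the proportion of all maps $g:\PP\to\PP$ satisfying it differ by at most $40\delta$, where $\delta=\exp(-(q+1)(\log q)^{2/3})$.
\end{thm}

\begin{proof}
Let $z_x:\PP\to\mathbb C$ satisfy $|z_x|\le1$, and put
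\[
S_j=\sum_{g\in\mathcal R_j}\ \prod_{x\in\PP}z_x(g(x)).
\]
By \eqref{3.1}, it is enough to show that
\begin{equation}\label{4.1}
\Bigl|\frac{S_n}{|\mathcal R_n|}-\prod_x\E z_x\Bigr|\le40\delta.
\end{equation}

Take $V=\f_q^2$ and $\Omega=\PP$. Define homogeneous functions by $Z_x(0,0)=0$ and $Z_x(u,v)=z_x(u:v)$ for $(u,v)\ne(0,0)$. Put
\[
m=\prod_x\E Z_x=(1-q^{-2})^{q+1}\prod_x\E z_x.
\]
Fix coordinates for each $x\in\PP$, and let
\[
T_j=\E_{A,B}\prod_xZ_x(A(x),B(x)),
\]
where $(A,B)$ runs through the $q^{2j+2}$ pairs of binary forms of degree $j$ over $\f_q$, zero included. Set $T_j=0$ for $j<0$. The vectors $(A(x),B(x))_x$ form a $(j+1)$-uniform group. Since $n/2\ge20(q+1)/\log\log q$, Theorem~\ref{T2.6} (ii) gives
\begin{equation}\label{4.2}
|T_j-m|\le\delta\quad\text{for }j\ge n/2.
\end{equation}
For all other $j$ we have $|T_j-m|\le2$.

It remains to remove common factors. A pair $(A,B)$ with a common zero in $\PP$ contributes nothing to $T_j$. Any other pair is determined, up to one of $q-1$ scalars, by the morphism $(A:B)$ and the divisor of common zeros, which contains no rational point. Therefore
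\[
\sum_{j\ge0}q^{2j+2}T_jY^j=\frac{q-1}{M(Y)}\sum_{j\ge0}S_jY^j,
\]
where, with $\mathfrak p$ running through the closed points of $\mathbb P^1$,
\[
M(Y)=\prod_{\deg\mathfrak p\ge2}(1-Y^{\deg\mathfrak p})=\frac{(1-Y)(1-qY)}{(1-Y)^{q+1}}=:\sum_{i\ge0}\alpha_iY^i.
\]
The coefficient $\alpha_i$ is bounded in modulus by the number of effective divisors of degree $i$, so $|\alpha_i|\le2q^i$. Comparing coefficients, we get
\[
(q-1)q^{-2n-2}S_n=\sum_{i\ge0}\alpha_iq^{-2i}\,T_{n-i}.
\]
By \eqref{4.2}, the right side differs from $mM(q^{-2})$ by at most
\[
2\delta\sum_{i\le n/2}q^{-i}+4\sum_{i>n/2}q^{-i}\le4\delta+8q^{-n/2}\le12\delta.
\]
Let $w=(1-q^{-1})(1-q^{-2})\ge3/8$. Then $mM(q^{-2})=w\prod_x\E z_x$ and $(q-1)q^{-2n-2}=w/|\mathcal R_n|$. Dividing by $w$ gives \eqref{4.1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
Apply Theorem~\ref{T4.1} with $\Gamma=(\mathbb Z/2\mathbb Z)^{\PP}$, $\theta_x(y)=\mathbf e_y$ and $a=\mathbf 1$. The proportion of permutations among all maps is $(q+1)!/(q+1)^{q+1}\ge e^{-q-1}$, and $40\delta e^{q+1}\le\exp(-q\sqrt{\log q}\,)$ for $q\ge q_0$.
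\end{proof}

By Hermite's criterion, a PP of $\f_q$ cannot have degree $n>1$ dividing $q-1$. For rational functions in our range, no degree is excluded, even if compositions are not allowed.

\begin{cor}\label{C4.2}
For $q\ge q_0$ and every $n\ge50q/\log\log q$, there is a rational function of degree $n$ which permutes $\PP$ and is indecomposable over $\f_q$.
\end{cor}

\begin{proof}
If $n=n_1n_2$ with $n_1,n_2\ge2$, then $n_1+n_2\le n/2+2$. Hence at most $nq^{n+6}$ elements of $\mathcal R_n$ are decomposable over $\f_q$. By Theorem~\ref{T1.2}, at least $q^{2n}e^{-q-1}$ elements permute $\PP$, and this number is larger.
\end{proof}

\section{Additional Examples}

The error in Theorem~\ref{T4.1} is smaller than $e^{-Kq}$ for any fixed $K$ once $q$ is large, and it does not depend on $\Gamma$. Hence the theorem applies to other exponentially rare properties as well. In both examples below, $q\to\infty$ and $n\ge50q/\log\log q$.

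\begin{exmp}[Complete mappings]\label{E5.1}
Let $q$ be an odd prime. We count the $g\in\mathcal R_n$ without poles in $\f_q$ such that both $g(X)$ and $g(X)+X$ permute $\f_q$. Take $\Gamma=(\mathbb Z/2\mathbb Z)^{\f_q}\times(\mathbb Z/2\mathbb Z)^{\f_q}$ and $a=(\mathbf 1,\mathbf 1)$. Let $\theta_x(y)=(\mathbf e_y,\mathbf e_{x+y})$ for $x,y\in\f_q$, and let $\theta_x(y)=0$ if $x$ or $y$ is $\infty$. Eberhard, Manners and Mrazovi\'c \cite{EMM} proved that $\mathbb Z/q\mathbb Z$ has $(e^{-1/2}+o(1))\,q!^2/q^{q-1}$ complete mappings. Dividing by $(q+1)^q$ and applying Theorem~\ref{T4.1}, we find that the proportion of such $g$ in $\mathcal R_n$ is
\[
(e^{-3/2}+o(1))\,\frac{q!^2}{q^{2q-1}}.
\]
\end{exmp}

\begin{exmp}[Prescribed fibers]\label{E5.2}
Fix $m\ge1$. For $y\in\PP$, let $0\le a_y\le m$ be integers with sum $q+1$. Take $\Gamma=(\mathbb Z/(q+2)\mathbb Z)^{\PP}$ and $a=(a_y)_y$, and let $\theta_x(y)$ be the basis vector indexed by $y$. The proportion of all maps that take each value $y$ exactly $a_y$ times is
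\[
\frac{(q+1)!}{(q+1)^{q+1}\prod_ya_y!}\ge(em)^{-q-1}.
\]
By Theorem~\ref{T4.1}, the proportion in $\mathcal R_n$ is asymptotically the same. In particular, for large odd $q$, every degree $n$ in our range, even or odd, is the degree of a rational function that is exactly two-to-one on $\PP$.
\end{exmp}

\end{document}
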